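\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\newtheorem*{mainthm}{Theorem \ref{thm:NE}}
\newtheorem*{rothethm}{Theorem \ref{thm:rothe}}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{examples}[equation]{Examples}
\newtheorem{remark}[equation]{Remark}

\newcommand{\F}{\mathbf{F}_q}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RNE}{R^{\sf (NE)}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\mat}{mat}
\DeclareMathOperator{\rk}{rank}

\title{Counting matrices with support on skew Young diagrams,\\ one cell at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

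\begin{abstract}
Klein, Lewis and Morales showed that the matrices of given rank over a finite field with support in a skew Young diagram, or in any board with the North-East Property, are counted by a $q$-rook number. We prove this by inspecting one entry of a random matrix. The argument needs no map from matrices to rook placements and no count of its fibers. We also give short, self-contained proofs of their two other main results: the description of the Rothe diagrams that rearrange to complements of skew shapes, and the reductions for a row with at most two free or at most two forbidden entries.
\end{abstract}

\section{Introduction}

We are concerned with matrices over the finite field $\F$ that have zeros in prescribed positions. For a set $B$ of cells of the $n\times n$ grid, with complement $\overline{B}$, write $\mat_q(n,\overline{B},r)$ for the number of $n\times n$ matrices of rank $r$ that vanish on $\overline{B}$. This number is a $q$-analogue of the number of ways to place $r$ non-attacking rooks on $B$. How closely it resembles a rook count depends on $B$.

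\begin{examples}\label{ex:intro}\leavevmode
\begin{enumerate}
\item If $B$ is the diagonal, then $\mat_q(n,\overline{B},r)=(q-1)^r\binom{n}{r}$.
\item If $B$ is the $3\times3$ grid without $(1,1)$ and $(3,3)$, then $\mat_q(3,\overline{B},3)=(q-1)^3(q^4+2q^3)$. The coefficients $1$ and $2$ add up to the number of placements of three rooks on $B$.
\item If $B$ is the incidence pattern of the Fano plane, then $\mat_q(7,\overline{B},7)$ is not a polynomial in $q$, as Stembridge \cite{Stem} discovered.
\end{enumerate}
\end{examples}

Haglund \cite{Hag} expressed the count for Ferrers boards through the $q$-rook numbers of Garsia and Remmel \cite{GR}. Klein, Lewis and Morales \cite{KLM} extended his formula to boards with the North-East ({\sf NE}) Property, which include the first two examples and all skew shapes. Both proofs run Gaussian elimination to the end and send each matrix to its set of pivots. One must then know that the fiber over a placement of $r$ rooks has size $(q-1)^rq^a$, where $a$ is the number of cells north or east of a rook. Both papers state this size without details. Checking it means running the elimination backwards, keeping track of supports, of pivots, and of cells that lie north of one rook and east of another.

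\begin{question}
Can the formula be proved without assigning rook placements to matrices?
\end{question}

It can, because translation preserves the uniform distribution on a finite vector space.

\subsection*{Outline and summary of results}

Section~\ref{sec:def} fixes notation. In Section~\ref{sec:NE} we prove the main theorem, which is \cite[Thm.~4.2]{KLM}.

\begin{mainthm}
If $B\subseteq[n]\times[n]$ has the {\sf NE} Property, then for all $r\ge0$,
\[
\mat_q(n,\overline{B},r)=(q-1)^rq^{\#B-r}\RNE_r(B,q^{-1}).
\]
\end{mainthm}

We divide by $q^{\#B}$, so that the left side becomes a probability, and ask whether one corner entry is zero. Both sides then satisfy the same two-term recurrence.

The ingredients have a history. Deletion-contraction for $q$-rook numbers goes back to Dworkin \cite{Dw} for Ferrers boards. Lewis and Morales \cite[\S5]{LM20} give such recurrences for boards with the {\sf NE} Property, building on the theorem above. Here the logic runs the other way. Inductions that remove one pivot appear in \cite[\S3]{LM16} for invertible matrices avoiding certain permutation diagrams, and in \cite{BR} for invertible matrices on a Ferrers board; see also the recursion for Ferrers boards in \cite[\S7]{GLR}. Pivots that create no new nonzero positions were studied by Golumbic and Goss \cite{GG}. Our contribution is only the observation that one such pivot, applied to a random matrix, proves the whole theorem.

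In Section~\ref{sec:rothe} we prove the result that links the main theorem to Rothe diagrams, \cite[Thm.~5.4]{KLM}.

\begin{rothethm}
The Rothe diagram of $w\in\mathfrak{S}_n$ can be rearranged into the complement of a skew shape if and only if, for some $0\le k\le n$, we have $\{w_1,\ldots,w_k\}=[k]$ and both $w_1\cdots w_k$ and $w_{k+1}\cdots w_n$ avoid $2143$.
\end{rothethm}

As in \cite{KLM}, we color the two corners of the diagram. The decomposition of $w$ then comes from the transitivity of an order on inversions, and we do not need to quote the theorem of Lascoux and Sch\"utzenberger \cite{LS} on vexillary permutations.

In Section~\ref{sec:red} we replace the case analyses of \cite[Thms.~3.6 and 3.8]{KLM} by two explicit formulas. The proofs in Sections~\ref{sec:NE}, \ref{sec:rothe} and~\ref{sec:red} are independent of one another and use no results from the literature.

\section{Definitions}\label{sec:def}

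Let $[n]=\{1,\ldots,n\}$. A {\bf board} is a set of cells of a rectangular grid, drawn in matrix coordinates. We write $\F^B$ for the vector space of matrices that vanish outside the board $B$. It has $q^{\#B}$ elements.

For a partition $\lambda$, the {\bf straight shape} $S_\lambda$ is $\{(i,j)\mid 1\le j\le\lambda_i\}$. If $S_\mu\subseteq S_\lambda$, then $S_{\lambda/\mu}=S_\lambda\setminus S_\mu$ is a {\bf skew shape}. A board $B$ has the {\bf {\sf NE} Property} if, for $i'<i$ and $j<j'$,
\[
(i,j),\ (i',j),\ (i,j')\in B\quad\Longrightarrow\quad(i',j')\in B.
\]
Skew shapes have this property, since in that case $\mu_{i'}<j<j'\le\lambda_i\le\lambda_{i'}$.

A {\bf rook placement} on $B$ is a subset $C$ of $B$ with at most one cell in each row and each column. A rook {\bf covers} its own cell, the cells north of it in its column, and the cells east of it in its row. Let $\inv_{\sf NE}(C,B)$ be the number of cells of $B$ covered by no rook of $C$. The {\bf $q$-rook numbers} of $B$ are
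\[
\RNE_r(B,t)=\sum_{C}t^{\inv_{\sf NE}(C,B)},
\]
summed over placements $C$ of $r$ rooks on $B$.

We write a permutation $w\in\mathfrak{S}_n$ as a word $w_1\cdots w_n$. An {\bf inversion} of $w$ is a pair $(i,j)$ with $i<j$ and $w_i>w_j$. The {\bf Rothe diagram} $R_w\subseteq[n]\times[n]$ consists of the cells $(i,w_j)$ for which $(i,j)$ is an inversion. A word {\bf avoids $2143$} if it has no positions $i<j<i'<j'$ with $w_j<w_i<w_{j'}<w_{i'}$. To {\bf rearrange} a board is to permute its rows and its columns.

\section{Formula for $\mat_q(n,\overline{B},r)$ on boards with the {\sf NE} Property}\label{sec:NE}

\begin{theorem}\label{thm:NE}
If $B\subseteq[n]\times[n]$ has the {\sf NE} Property, then for all $r\ge0$,
\[
\mat_q(n,\overline{B},r)=(q-1)^rq^{\#B-r}\RNE_r(B,q^{-1}).
\]
\end{theorem}

\begin{proof}
Put $t=1/q$, and let $p_r(B)$ be the probability that a uniformly random $A\in\F^B$ has rank $r$. We must show that
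\[
p_r(B)=(1-t)^r\RNE_r(B,t).
\]
This is clear if $r=0$ or $B=\varnothing$. Otherwise we induct on $\#B$.

Let $c$ be the lowest cell in the leftmost nonempty column of $B$. Let $B\setminus c$ be $B$ without $c$, and let $B/c$ be $B$ without all cells in the row or column of $c$. Both inherit the {\sf NE} Property. For $B/c$ this is immediate. For $B\setminus c$, note that a cell required by the property has a cell of $B$ to its west, so it is not $c$.

The other cells of $B$ in the row or column of $c$ lie east or north of $c$. So a rook on $c$ covers them all, and no other rook covers $c$. Hence
\begin{equation}\label{eq:rook}
\RNE_r(B,t)=t\,\RNE_r(B\setminus c,t)+\RNE_{r-1}(B/c,t).
\end{equation}

With probability $t$, the entry $a$ of $A$ at $c$ is zero, and $A$ is then uniform in $\F^{B\setminus c}$. Otherwise, condition on the whole row and column of $c$. Listing them first, we have
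\[
\rk A=\rk\begin{bmatrix}a&v\\u&D\end{bmatrix}=1+\rk(D-a^{-1}uv),
\]
where $a\ne0$, $u$ and $v$ are fixed and $D$ is uniform in $\F^{B/c}$. The nonzero entries of $u$ lie north of $c$ and those of $v$ lie east of $c$, so the {\sf NE} Property gives $uv\in\F^{B/c}$. Therefore $D-a^{-1}uv$ is also uniform in $\F^{B/c}$, and
\begin{equation}\label{eq:matrix}
p_r(B)=t\,p_r(B\setminus c)+(1-t)\,p_{r-1}(B/c).
\end{equation}
By induction, the right side of \eqref{eq:matrix} is $(1-t)^r$ times the right side of \eqref{eq:rook}.
\end{proof}

Since $r$ rooks leave at most $\#B-r$ cells uncovered, we obtain positivity.

\begin{corollary}\label{cor:skew}
If $B$ has the {\sf NE} Property, and in particular if $B$ is a skew shape, then $\mat_q(n,\overline{B},r)/(q-1)^r$ is a polynomial in $q$ with nonnegative integer coefficients.
\end{corollary}

\begin{example}
The board in Examples~\ref{ex:intro}(2) is $B=S_{332/1}$, and $c=(3,1)$. Here $B/c$ is a $2\times2$ square, which is invertible with probability $(1-t)(1-t^2)$. A matrix in $\F^{B\setminus c}$ has determinant $a_{13}a_{21}a_{32}$. Thus
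\[
p_3(B)=t(1-t)^3+(1-t)^2(1-t^2)=(1-t)^3(1+2t),
\]
and multiplying by $q^7$ gives $(q-1)^3(q^4+2q^3)$.
\end{example}

\section{Rothe diagrams whose complements are skew shapes}\label{sec:rothe}

We work with the set $I_w\subseteq[n]\times[n]$ of inversions of $w$, which is $R_w$ with its columns permuted. Call two cells $(i,j)$ and $(i',j')$ of a board {\bf independent} if the board contains neither $(i,j')$ nor $(i',j)$. Rearranging preserves independence. For inversions of $w$, write
\[
(i,j)\prec(i',j')\quad\text{if}\quad j<i'\ \text{ and }\ w_i<w_{j'}.
\]
This says that $i<j<i'<j'$ is an occurrence of $2143$: the second inversion has both larger positions and larger values than the first. So $\prec$ is a strict partial order. The next statement is the familiar observation behind the description of vexillary permutations in \cite{LS}.

\begin{proposition}\label{prop:indep}
Two cells of $I_w$ are independent if and only if they are comparable under $\prec$.
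\end{proposition}

\begin{proof}
Take inversions $(i,j)$ and $(i',j')$ with $i\le i'$. As $i<j'$, the pair $(i,j')$ fails to be an inversion exactly when $w_i<w_{j'}$. In that case $w_j<w_i<w_{j'}<w_{i'}$, so $(i',j)$ fails to be an inversion exactly when $j<i'$.
\end{proof}

\begin{theorem}\label{thm:rothe}
The Rothe diagram of $w\in\mathfrak{S}_n$ can be rearranged into the complement of a skew shape if and only if, for some $0\le k\le n$, we have $\{w_1,\ldots,w_k\}=[k]$ and both $w_1\cdots w_k$ and $w_{k+1}\cdots w_n$ avoid $2143$.
\end{theorem}

\begin{proof}
Suppose that $k$ exists. Then $I_w$ lies in two diagonal blocks, of sizes $k$ and $n-k$. By Proposition~\ref{prop:indep}, neither block contains an independent pair, so the rows of each block are totally ordered by inclusion. Sort the rows and columns of the first block by decreasing size, and those of the second by increasing size. This gives a straight shape in the north-west corner and a rotated straight shape in the south-east corner. What remains of the grid is a skew shape.

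Conversely, suppose that $I_w$ rearranges to $S_\mu\cup\overline{S_\lambda}$, where $S_\mu\subseteq S_\lambda$. Give an inversion one color if it lands in $S_\mu$ and another if it lands in $\overline{S_\lambda}$. Two cells of the same color are never independent, because the rows of either piece are nested. Row $n$ and column $1$ of $I_w$ are empty. After rearrangement they cross at a cell that has all of $S_\mu$ strictly to its north-west and all of $\overline{S_\lambda}$ strictly to its south-east. So cells of different colors are always independent. By Proposition~\ref{prop:indep}, \emph{two inversions are comparable exactly when their colors differ.}

If $w$ has no inversions, take $k=n$. Otherwise choose a $\prec$-minimal inversion $e_0$. Call its color blue and the other color red. Let $e$ be blue and $f$ red. Minimality gives $e_0\prec f$, so $f\prec e$ would give $e_0\prec e$, which is impossible. Hence $e\prec f$.

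Let $k$ be the largest position in a blue inversion. Then blue inversions use only positions at most $k$, and red inversions use only positions greater than $k$. No inversion joins the two parts, so $\{w_1,\ldots,w_k\}=[k]$. Neither part contains comparable inversions, so both avoid $2143$.
\end{proof}

Rearranging does not change the rank of a matrix, so Corollary~\ref{cor:skew} applies.

\begin{corollary}
If $w$ satisfies the conditions of Theorem~\ref{thm:rothe}, then $\mat_q(n,R_w,r)/(q-1)^r$ is a polynomial in $q$ with nonnegative integer coefficients.
\end{corollary}

\begin{remark}
Some hypothesis on $w$ is needed. Lewis and Morales \cite{LM20} proved that this quotient is a polynomial for every $w$, but found examples with negative coefficients.
\end{remark}

\section{Reduction formulas for a nearly empty or nearly full row}\label{sec:red}

In this section $B\subseteq[m]\times[n]$ is any board, and $N_r(B)$ is the number of matrices of rank $r$ in $\F^B$. Let $B'$ be $B$ with row $m$ removed. For a set $U$ of at most two columns, form $B_U^\cup$ from $B'$ by removing the columns in $U$ and, if $\#U=2$, inserting their union as one new column. Define $B_U^\cap$ in the same way with the intersection.

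The operations on columns below are those of \cite[\S3.2]{KLM}, which extends work of Stembridge \cite{Stem}. The saving is in part (ii), where we count kernel vectors instead of separating cases by the rank of two columns.

\begin{theorem}
Let $T$ be a set of at most two columns.
\begin{enumerate}
\item[\rm(i)] If row $m$ of $B$ is $\{m\}\times T$, then
\[
N_r(B)=N_r(B')+\sum_{\varnothing\ne U\subseteq T}(q-1)^{\#U}q^{\#B'-\#B_U^\cup}N_{r-1}(B_U^\cup).
\]
\item[\rm(ii)] If row $m$ of $\overline{B}$ is $\{m\}\times T$, then
\[
N_r(B)=G_r-G_{r-1}+q^{n-\#T}N_{r-1}(B'),\quad\text{where}\quad
G_s=q^{s-\#T}\sum_{U\subseteq T}(q-1)^{\#U}N_s(B_U^\cap).
\]
\end{enumerate}
In both cases $N_r(B)$ is a $\ZZ[q]$-linear combination of counts of the same kind for matrices with $m-1$ rows.
\end{theorem}

\begin{proof}
Split a matrix $A\in\F^B$ into $A'\in\F^{B'}$ and its last row $v$.

(i) The row $v=0$ contributes $N_r(B')$. Fix one of the $(q-1)^{\#U}$ rows $v$ with support $U\ne\varnothing$. Then $\rk A=1+\rk(A'|_{\ker v})$. The space $\ker v$ has a basis consisting of the standard vectors $e_\ell$ for $\ell\notin U$, together with $v_ke_j-v_je_k$ if $U=\{j,k\}$. In this basis $A'\mapsto A'|_{\ker v}$ is a linear surjection $\F^{B'}\to\F^{B_U^\cup}$, so its fibers have size $q^{\#B'-\#B_U^\cup}$.

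(ii) Define $G_s$ to be the number of $A\in\F^B$ with $\rk A=\rk A'=s$. The formula for $N_r(B)$ follows because $\rk A-\rk A'$ is $0$ or $1$. Let $A'_T$ consist of the columns of $A'$ in $T$. If $\rk A'=s$, the number of vectors in its row space that vanish on $T$ is
\[
q^{s-\rk A'_T}=q^{s-\#T}\cdot\#\{x\in\F^T\mid A'_Tx=0\}.
\]
Sum this over $A'$, fixing $x$ first, and let $U$ be the support of $x$. The equation $A'_Tx=0$ is vacuous, or makes one column zero, or makes one column a fixed nonzero multiple of another. In each case it has $N_s(B_U^\cap)$ solutions of rank $s$. This proves the formula for $G_s$.

Negative powers of $q$ can appear only for $s\le1$. There we use instead $G_{-1}=0$, $G_0=N_0(B')$ and $G_1=N_1(B')+(q-1)N_1(B'')$, where $B''$ is $B'$ without the columns in $T$. The last identity holds because $q^{1-\rk A'_T}$ is $q$ if $A'_T=0$, and is $1$ for every other $A'$ of rank one.
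\end{proof}

\end{document}
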